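# Holomorphic isometries from the Poincaré disk into products of two balls and into polydisks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the holomorphic isometries from the disk $\Delta$ into $\mathbb B^m\times\mathbb B^n$ for all $m,n$ and all positive weights on the factors. This extends the theorem of Chan and Yuan for $m=1$ and weights $(1,1)$. We also classify the isometries $\Delta\to\Delta^p$, for all $p$ and all weights, by finite combinatorial data and freely movable branch points. For the Bergman metric and $p\le5$ we list them explicitly. We answer in the negative Mok's question whether all isometries into polydisks are generated by root embeddings. The smallest counterexample has $p=4$ and is missing from the published classification for that case.

## 1. Introduction

Let $g$ be the metric on a unit ball with Kähler form $-i\partial\bar\partial\log(1-|\zeta|^2)$. An *isometry with weights* $\lambda_j>0$ is a holomorphic map
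$$f=(f_1,\dots,f_p):\Delta\to\mathbb B^{n_1}\times\dots\times\mathbb B^{n_p},\qquad \sum_j\lambda_jf_j^*g=g .$$
We always assume that $f$ is *full*, meaning that no $f_j(\Delta)$ lies in an affine hyperplane. This loses nothing: constant components can be dropped, and affine slices of a ball are totally geodesic balls. If all $\lambda_j=1/k$, we say that $f$ has *constant* $k$. Two isometries are *congruent* if they differ by automorphisms of the source and of the factors, and by a permutation of the weighted factors.

### Known results

Mok [M2] found the $q$-th *root embedding* $\Delta\to\Delta^q$. It has constant 1, and in the half-plane model it is $z\mapsto(e^{\pi ia/q}z^{1/q})_{0\le a<q}$. In contrast, isometries from a ball of dimension at least two into a product of balls are totally geodesic [YZ1].

*Two factors.* Chan and Yuan [CY] described the isometries into $\Delta\times\mathbb B^n$ with weights $(1,1)$ and found a one-parameter family of incongruent ones. Chan, Xiao and Yuan [CXY] treated $\Delta\times\Delta$ with arbitrary weights. They pointed to $\mathbb B^m\times\mathbb B^n$ as the natural general problem.

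*Polydisks.* Let $\mathcal G$ be a class of isometries into polydisks with constant 1. A *substitution* replaces a component $h$ of an isometry by $\Phi\circ h$, where $\Phi$ is congruent to a member of $\mathcal G$. An isometry is *generated by* $\mathcal G$ if, up to congruence, it arises from a diagonal map $\Delta\to\Delta^k$ by substitutions.

Mok [M1, pp. 262–263] asked whether every isometry $\Delta\to\Delta^p$ with constant $k$ is generated by root embeddings. Ng [Ng] proved this for $p\le3$, and Chan [C2] states it for $p=4$. For $p\ge5$ only special cases were known; see [C1, C2] and the survey in [CXY, §1].

### New results

Let $B(t)=u\prod_{l=1}^n\frac{t-a_l}{1-\bar a_lt}$ with $|u|=1$ and $0<|a_l|<1$. Let
$$e_l(t)=\frac{\sqrt{1-|a_l|^2}}{1-\bar a_lt}\prod_{i<l}\frac{t-a_i}{1-\bar a_it}$$
be the Takenaka–Malmquist functions. For $z\in\Delta$, Rouché's theorem gives a unique solution $t=t(z)\in\Delta$ of $t=zB(t)$, and it is holomorphic in $z$. Put
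$$F_B(z)=\big(t;\ ze_1(t),\dots,ze_n(t)\big),\qquad R_B(t)=t/B(t).$$

**Theorem A.** *Let $f:\Delta\to\mathbb B^m\times\mathbb B^n$, $m\le n$, be a full isometry with arbitrary weights. Then $m=1$, and one of the following holds.*

1. *$\lambda_1+\lambda_2=1$, $n=1$, and $f$ is congruent to $(z,z)$.*
2. *$\lambda_1=\lambda_2=1$, and $f$ is congruent to some $F_B$.*

*Every $F_B$ is a full isometry. For $n\ge2$, the maps $F_B$ and $F_{B'}$ are congruent if and only if $R_{B'}=\varphi\circ R_B\circ\psi$ with $\varphi,\psi\in\operatorname{Aut}\Delta$, and the congruence classes depend on exactly $2n-3$ real parameters.*

The function $R_B$ appears already in [CY]. The main new assertion is that no other dimensions or weights can occur.

For $r\ge2$ let $W=W_r=\langle\sigma_i,\ i\in\mathbb Z/r\mid\sigma_i^2=1\rangle$. For a subgroup $U$, write $U^+$ and $U^-$ for its elements of even and odd length. A *disk subgroup* is a subgroup $U$ of finite index $s$ that contains a conjugate of some $\sigma_i$ and satisfies
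$$\sum_i(s-c_i)=2s-2,$$
where $c_i$ is the number of cycles of $\sigma_{i-1}\sigma_i$ on $U\backslash W$. A *type* is a tuple $(U_1,\dots,U_p)$ of disk subgroups such that
$$\sum_{j:\ w\in U_j}\lambda_j=1\qquad\text{for every }w\in W^-.\tag{1}$$
This is a finite condition. The type is *reduced* if each $\sigma_{i-1}\sigma_i$ acts nontrivially on some $U_j\backslash W$.

Given distinct points $\mathbf b=(b_i)_{i\in\mathbb Z/r}$ in counterclockwise order on $\partial\Delta$, we attach in §4 a univalent map $\phi_{U,\mathbf b}:\Delta\to\Delta$ to each disk subgroup.

**Theorem B.** *Fix $p$ and the weights. For every type and every $\mathbf b$, the map $(\phi_{U_1,\mathbf b},\dots,\phi_{U_p,\mathbf b})$ is an isometry. Up to $(\operatorname{Aut}\Delta)^p$, every isometry $\Delta\to\Delta^p$ other than the diagonal arises in this way from a reduced type. The reduced type and $\mathbf b$ are unique up to cyclic relabelling.*

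*Reduced types satisfy $[W:U_j]\le2^{p-1}$ and $r<p2^p$. Hence the congruence classes form finitely many families. Each family is a point if $r\le3$, and is otherwise an open $(r-3)$-simplex modulo a finite cyclic group.*

For $a,b,c\in\partial\Delta$ in counterclockwise order, let $\phi_{abc}$ be the conformal map of $\Delta$ onto the quarter disk $\{|t|<1,\ 0<\arg t<\pi/2\}$ with $a,b,c\mapsto0,1,i$. Let $\alpha_{ab}$ map $\Delta$ conformally onto the upper half of $\Delta$, sending the counterclockwise arc from $a$ to $b$ onto the semicircle. For four points $b_i$ in counterclockwise order, define the two *pinwheels*
$$P^+=(\phi_{b_ib_{i+1}b_{i+2}})_{i\in\mathbb Z/4},\qquad P^-=(\phi_{b_ib_{i+2}b_{i+3}})_{i\in\mathbb Z/4}.$$
Define the *tripod* to be $(\phi_{abc},\phi_{abc},\alpha_{ab},\alpha_{cb},\alpha_{ca})$.

**Theorem C.** *The pinwheels are isometries $\Delta\to\Delta^4$ with constant 1, and the tripod is an isometry $\Delta\to\Delta^5$ with constant 2. None of them is generated by root embeddings.*

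*Moreover, for every $p_0$ there is an isometry into a polydisk, with constant 1, that is not generated by the root embeddings together with all constant-1 isometries having at most $p_0$ components.*

**Theorem D.** *For $p\le5$, every isometry $\Delta\to\Delta^p$ with constant $k$ is either congruent to the tripod or generated by root embeddings and pinwheels.*

Thus the list in [C2], reproduced in [CXY, §1.1], omits exactly the pinwheels. Because of this conflict, §5 verifies the pinwheels by an elementary computation independent of the rest of the paper.

For three or more factors, one of which has dimension at least two, we obtain the criterion in Lemma 2 but no explicit classification.

We use two standard results on isometries.

- Holomorphic maps $\Delta\to\mathbb B^n$ that induce the same metric differ by an automorphism of $\mathbb B^n$ [Ca].
- A germ of a holomorphic isometry $\Delta\to\Delta^q$ for the Bergman metrics extends to a global isometry [Ca, M2].

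## 2. The divisor identity

Normalize $f(0)=0$. Put $f_0(z)=z$, $z^*=1/\bar z$ and
$$K_j(z,w)=1-\langle f_j(z),f_j(w)\rangle .$$
Then $f$ is an isometry if and only if $\prod_{j\ge1}K_j(z,z)^{\lambda_j}=K_0(z,z)$. After polarization this reads
$$\sum_{j\ge1}\lambda_j\log K_j(z,w)=\log K_0(z,w).\tag{2}$$

The next proof follows ideas of Mok [M2] and Huang–Yuan [HY].

**Lemma 1.** *Every isometry is algebraic.*

*Proof.* Let $Y$ be the set of $(z,\zeta_1,\dots,\zeta_p)\in\mathbb C\times\prod\mathbb C^{n_j}$ for which
$$\sum\lambda_j\log(1-\langle\zeta_j,f_j(w)\rangle)=\log(1-z\bar w)$$
as power series in $\bar w$. The coefficients are polynomials, so $Y$ is algebraic. It contains the graph of $f$, so it suffices to show that $z:Y\to\mathbb C$ has finite fibres.

Suppose that a fibre contains an irreducible curve, and let $C$ be its smooth compact model. For small $w$,
$$\sum\lambda_j\,d\log(1-\langle\zeta_j,f_j(w)\rangle)=0$$
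on an open subset of $C$, hence on $C$. Choose $c\in C$ at which some $\zeta_j$ has a pole, and take $w$ small and generic. If $\zeta_j$ has a pole at $c$, then so does $1-\langle\zeta_j,f_j(w)\rangle$, by fullness. Otherwise this function is finite and nonzero at $c$. The residue of the sum at $c$ is therefore negative, a contradiction. ∎

Let $f$ be any full algebraic holomorphic map from $\Delta$ to a product of balls, with $f(0)=0$. Let $X$ be the compact Riemann surface of the field $\mathbb C(z,f)$, and let $N$ be the degree of $z$ on $X$. The surface contains $\Delta$ as its *base sheet*, with origin $o$. Each $f_j$ extends to a map $X\to\mathbb P^{n_j}$.

Give $\mathbb C^{1+n_j}$ the Hermitian form $u_0\bar v_0-\sum_{i\ge1}u_i\bar v_i$. For $y\in X$, let $D_j(y)$ be the pullback by $f_j$ of the hyperplane $f_j(y)^\perp$. It is an effective divisor whose degree $d_j\ge1$ does not depend on $y$. These divisors have the following properties.

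- $x\in D_j(y)$ if and only if $y\in D_j(x)$.
- $D_j(x)=D_j(y)$ if and only if $f_j(x)=f_j(y)$, by fullness.
- $D_0(y)$ is the fibre of $z$ over $z(y)^*$.
- If $y$ is not a pole of $f_j$, then $\operatorname{div}K_j(\cdot,y)=D_j(y)-D_j(o)$.

Yuan and Zhang [YZ2] use the irreducibility of the analogous incidence divisor when the source has dimension at least two. For the disk it can split, and the splittings describe the isometries.

**Lemma 2.** *The map $f$ is an isometry if and only if*
$$\sum_{j\ge1}\lambda_jD_j(y)=D_0(y)\tag{3}$$
*for all $y\in\Delta$. In that case (3) holds for all $y\in X$, and away from the poles*
$$\prod_{j\ge1}|K_j(x,y)|^{\lambda_j}=|K_0(x,y)|\qquad(x,y\in X).\tag{4}$$

*Proof.* Suppose that (3) holds at $o$ and at a point $y$ that is not a pole. Then $\sum\lambda_j\log|K_j(\cdot,y)|-\log|K_0(\cdot,y)|$ extends harmonically to $X$. It vanishes at $o$, so it is zero. This gives (4) for that $y$, and proves sufficiency.

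Conversely, let $f$ be an isometry and put $E(y)=\sum\lambda_jD_j(y)-D_0(y)$. Differentiate (2) in the first variable, continue analytically, and take residues. This gives $E(y)=E(o)$ whenever $y$ is not a pole. Given $x$, choose such a $y$ outside all the $D_j(x)$, $j\ge0$. Then $x$ does not occur in $E(y)$. Hence $E(o)=0$, and (3) follows, at the poles by continuity. ∎

Call $c\in\mathbb C\setminus\{0\}$ *good* if each of the fibres of $z$ over $c$ and $c^*$ consists of $N$ points at which $f$ takes distinct finite values. All but finitely many $c$ are good.

**Lemma 3.** *Let $f$ be an isometry.*

(a) *If $f_j(x)=f_j(y)$, then $z(x)=z(y)$. If $n_j=1$, then $z=R_j(f_j)$ for a rational function $R_j$ with $R_j(t^*)=R_j(t)^*$.*

(b) *Let $x,y$ lie over the same good point $c$, with $|c|\ne1$. Suppose that for each $j$ either $f_j(x),f_j(y)$ are both in the ball, or $n_j=1$ and both are outside $\overline\Delta$. Then $x=y$.*

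*Proof.* (a) By (3), the nonzero divisor $D_j(y)$ lies over $z(y)^*$. This proves the first claim. If $n_j=1$, then $D_j(y)$ is the fibre of $f_j$ over $f_j(y)^*$, which gives the second.

(b) By (4),
$$\prod_j\left(\frac{|K_j(x,y)|^2}{K_j(x,x)K_j(y,y)}\right)^{\lambda_j}=1 .$$
Under the hypothesis each quotient is at least 1, with equality only if $f_j(x)=f_j(y)$. So $f(x)=f(y)$, and $x=y$ because $c$ is good. ∎

## 3. Proof of Theorem A

Steps 1–3 treat the two factors symmetrically, so we write $n_1,n_2$ for their dimensions.

**Step 1: the weights.** Let $x_0$ be the boundary point of the base sheet over a good point of the circle. The function $K_j(\cdot,x_0)$ has positive real part on $\Delta$, so it vanishes to order at most one at $x_0$. Comparing coefficients of $x_0$ in (3), with $y=x_0$, shows that one of $\lambda_1$, $\lambda_2$, $\lambda_1+\lambda_2$ equals 1.

If $\lambda_1+\lambda_2=1$, the Schwarz inequalities $f_j^*g\le g$ are equalities. Then $|f_j(z)|=|z|$, so each $f_j$ is linear and we are in case 1.

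Otherwise, say $\lambda_2=1$, and put $q=1/\lambda_1$. Then $D_1(y)=q(D_0(y)-D_2(y))$. For generic $y$ the divisor $D_0(y)$ is reduced, so $q$ is a positive integer. The functions $K_0(\cdot,y)/K_2(\cdot,y)$ have poles bounded by the fixed divisor $D_0(o)-D_2(o)$. Hence the kernel $K_0/K_2=K_1^{1/q}$ on $\Delta\times\Delta$ has finite rank.

If $q\ge2$, however,
$$1-K_1(z,w)^{1/q}=\sum_{l\ge1}c_l\langle f_1(z),f_1(w)\rangle^l\qquad\text{with all }c_l>0 .$$
This positive kernel has infinite rank, because the powers of a nonconstant coordinate of $f_1$ are linearly independent. So $q=1$. From now on,
$$K_1K_2=K_0,\qquad D_1+D_2=D_0,\qquad d_1+d_2=N .$$

**Step 2: both components are rational normal curves.** If $f_1(x)=f_1(y)$, then $D_1(x)=D_1(y)$ and $D_0(x)=D_0(y)$. Hence $D_2(x)=D_2(y)$, and $f_2(x)=f_2(y)$. So $f_1$, and likewise $f_2$, is injective on good fibres.

Call the signs of $(K_1(x,x),K_2(x,x))$ the *sign pair* of $x$. Let $c\in\Delta$ be good, and let $x$ be the point of the base sheet over it. By Lemma 3(b), $x$ is the only point over $c$ with sign pair $(+,+)$. The others have $(-,-)$.

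The fibre over $c^*$ is $D_1(x)+D_2(x)$. A nonzero vector orthogonal to a positive vector is negative. So the $d_1$ points of $D_1(x)$ have sign pair $(-,+)$, and the $d_2$ points of $D_2(x)$ have $(+,-)$.

For $y,y'\in D_1(x)$ we therefore have
$$K_1(y,y')=\frac{1-|c|^{-2}}{K_2(y,y')}=(1-|c|^{-2})\sum_{l\ge0}\langle f_2(y),f_2(y')\rangle^l .$$
The points $f_2(y)$ are distinct points of the ball. By polynomial interpolation, the matrix given by the last sum is positive definite. Thus the $d_1$ vectors $(1,f_1(y))$ have a negative definite Gram matrix, and $d_1\le n_1$.

The line bundle $f_1^*\mathcal O(1)$ has degree $d_1\ge1$ and at least $n_1+1\ge d_1+1$ independent sections. It follows that $X\cong\mathbb P^1$, that $d_1=n_1$, and that $f_1$ embeds $X$ as a rational normal curve. The same holds for $f_2$.

**Step 3: one factor is a disk.** Consider the fibre over a good point of the circle. At each of its points, $K_1(x,x)K_2(x,x)=1-|z|^2$ vanishes to first order. So exactly one factor vanishes there. That factor changes sign across the circle, and the other does not.

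By symmetry, assume that $K_1$ is the vanishing factor on the base sheet. Crossing the circle outwards, the base sheet passes from $(+,+)$ to $(-,+)$. All other sheets start from $(-,-)$. By Step 2, $n_2$ of them pass to $(+,-)$ and $n_1-1$ pass to $(-,+)$.

Hence the set $S$ of points of the fibre with $K_1(x,x)=0$ has $n_2+1$ elements. Its complement $T$ in the fibre has $n_1-1$ elements.

For a form of signature $(1,n_1)$, two non-proportional null vectors are never orthogonal. For $x\in S$, the divisor $D_1(x)$ consists of $n_1$ distinct points of this fibre, so it must be $\{x\}\cup T$. Thus $f_1(S)$ is orthogonal to $f_1(T)$.

Any $n_1+1$ distinct points of a rational normal curve in $\mathbb P^{n_1}$ are independent. In particular $f_1(T)^\perp$ is a projective line, and it contains the $n_2+1$ points of $f_1(S)$. If $n_1\ge2$, no three points of the curve are collinear, so $n_2=1$. This proves $m=1$.

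**Step 4: the normal form.** Number the factors so that $n_1=1$. Then $t=f_1$ is a coordinate on $X$, and $z=R(t)$ with $\deg R=n+1$ and $|R|=1$ on the circle.

By Step 2, a generic $c\in\Delta$ has exactly one preimage in $|t|<1$. So the only zero of $R$ in $\Delta$ is a simple zero at $0$. Hence $R=t/B$ for a Blaschke product $B$ of degree $n$ with $B(0)\ne0$.

For any such $B$, a telescoping sum gives $(1-|t|^2)\sum|e_l(t)|^2=1-|B(t)|^2$. With $t=zB(t)$ this yields
$$(1-|t|^2)\Big(1-|z|^2\sum|e_l(t)|^2\Big)=1-|z|^2 .$$
So $F_B$ is an isometry. It is full because $t(z)$ is nonconstant and the $e_l$ are orthonormal in $H^2$.

The first component of an isometry determines the metric induced by the second, and hence determines the second up to $\operatorname{Aut}\mathbb B^n$. This proves that $f$ is congruent to $F_B$. It also proves the congruence criterion.

For $n\ge2$, the congruence classes are therefore the orbits of $(\operatorname{Aut}\Delta)^2$ on the set of rational functions of degree $n+1$ that map the circle to itself with winding number $1-n$. These functions are the quotients of coprime Blaschke products of degrees $1$ and $n$. They form a connected manifold of real dimension $2n+3$. A generic one has at least three critical points, and so has finite stabilizer. This leaves $2n+3-6=2n-3$ parameters. ∎

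## 4. Proof of Theorem B

**Construction.** Let $I_i$ be the arc from $b_i$ to $b_{i+1}$. Recording the arcs crossed by a loop identifies $\pi_1(\mathbb P^1\setminus\mathbf b,0)$ with $W^+$.

The branched cover $z:X_H\to\mathbb P^1$ belonging to a finite-index subgroup $H\subset W^+$ can be built from tiles. Take one tile for each coset $Hw$, $w\in W$. It is a copy of $\{|z|\le1\}$ if $w$ is even, and of $\{|z|\ge1\}$ if $w$ is odd. Glue $Hw$ to $Hw\sigma_i$ along $I_i$. The *base tile* is $H$, and the local monodromy at $b_i$ is $(\sigma_{i-1}\sigma_i)^{\pm1}$.

Let $U\subset W$ have finite index and contain an odd element $u$. Then
$$\tau(U^+w,z)=(U^+uw,z^*)$$
is an antiholomorphic involution of $X_{U^+}$. It has fixed points exactly when it fixes an edge pointwise, that is, when $U^+uw=U^+w\sigma_i$ for some $w$ and $i$. This says that $U$ contains a conjugate of some $\sigma_i$.

By Riemann–Hurwitz, $U$ is therefore a disk subgroup exactly when $X_{U^+}$ is a sphere and $\tau$ has fixed points. In that case there is a coordinate $t$ on $X_{U^+}$ with $t\circ\tau=t^*$. The open base tile contains no fixed point, so we may require $|t|<1$ there. This determines $t$ up to $\operatorname{Aut}\Delta$. We define $\phi_U=\phi_{U,\mathbf b}$ to be the restriction of $t$ to the open base tile.

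**The isometry condition.** For $f=(\phi_{U_1},\dots,\phi_{U_p})$, the surface $X$ of §2 is $X_H$ with $H=\bigcap U_j^+$. Let $y$ lie in the open base tile. Then $D_0(y)$ has one simple point in each odd tile $Hw$.

The divisor $D_j(y)$ is the fibre of $f_j$ over $f_j(y)^*$. Since $\tau$ carries the base tile of $X_{U_j^+}$ to the tile $U_j^-$, this fibre consists of those points of $D_0(y)$ for which $w\in U_j$. So (3) is exactly (1). By Lemma 2, $f$ is an isometry if and only if $(U_j)$ is a type.

**Every isometry arises.** Let $f$ be an isometry, and let $R_j$ be as in Lemma 3(a). Applying $\partial\bar\partial\log$ to (4) on the diagonal gives
$$\sum_j\lambda_j\frac{|df_j|^2}{(1-|f_j|^2)^2}=\frac{|dz|^2}{(1-|z|^2)^2}\qquad\text{on }X\setminus\{|z|=1\}.$$
The metric $g=|dt|^2/(1-|t|^2)^2$ is smooth and positive on $\mathbb P^1\setminus\partial\Delta$. The identity shows that $R_j^*g\ge\lambda_jg$ wherever $|R_j|\ne1$. So all critical values of $R_j$ lie on the circle.

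Let $\mathbf b$ be the set of critical values of all the $R_j$. If it is empty, every $f_j$ is an automorphism. Otherwise it has $r\ge2$ points.

The cover $R_j:\mathbb P^1\to\mathbb P^1$, with base tile $f_j(\Delta)$, is $X_{H_j}$ for a unique $H_j\subset W^+$. The involution $t\mapsto t^*$ permutes its tiles and preserves adjacency across each $I_i$. It therefore acts as $H_jw\mapsto H_ju_jw$, where $u_j$ is odd, normalizes $H_j$, and has square in $H_j$. So $U_j=H_j\cup H_ju_j$ is a disk subgroup, and $f_j=\phi_{U_j}$.

The subgroup $U_j$ is determined by $f_j$ and $\mathbf b$. A type is reduced exactly when every $b_i$ is a critical value of some $R_j$. This proves existence and uniqueness.

**Finiteness.** For equal weights, the bound on $N$ below is due to Ng [Ng]. On each open tile of $X$, the signs of $1-|f_1|^2,\dots,1-|f_p|^2$ are constant.

Distinct tiles of the same parity have different sign vectors, by Lemma 3(b). For tiles of opposite parity, choose points $x,y$ in them with $z(x)=z(y)^*$. By (3), $f_j(x)=f_j(y)^*$ for some $j$, so again the sign vectors differ.

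Hence $2N\le2^p$, and $s_j=[W:U_j]=\deg R_j\le2^{p-1}$. Also $r\le\sum(2s_j-2)<p2^p$. A finitely generated group has finitely many subgroups of each finite index, so there are finitely many reduced types.

Finally, an automorphism of the source moves $\mathbf b$ and preserves the type. Modulo $\operatorname{Aut}\Delta$, the tuples $\mathbf b$ form a point if $r\le3$ and an open $(r-3)$-simplex otherwise. The remaining identifications are the cyclic relabellings that preserve the type up to a permutation of the weighted factors. ∎

**Example: $r=2$.** Use the half-plane model with $\mathbf b=\{0,\infty\}$. The odd elements of $W$ are the reflections $\arg z\mapsto-\arg z-2\pi l$, $l\in\mathbb Z$. Disk subgroups correspond to residue classes $l\equiv a\pmod s$ with $0\le a<s$, and $\phi_U=e^{\pi ia/s}z^{1/s}$.

Thus $(e^{\pi ia_j/s_j}z^{1/s_j})_j$ is an isometry with constant $k$ exactly when the classes $a_j\bmod s_j$ cover every integer $k$ times. The $q$-th root embedding corresponds to the set of all classes modulo $q$.

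## 5. Proof of Theorem C

**The isometry property.** Let $\theta_{ab}(z)$ be $\pi$ times the harmonic measure at $z$ of the counterclockwise arc from $a$ to $b$. Then $\cos\theta_{ba}=-\cos\theta_{ab}$. We claim that
$$\phi_{abc}^*g=\tfrac14(1+\cos\theta_{ab}-\cos\theta_{bc}+\cos\theta_{ca})\,g,\qquad \alpha_{ab}^*g=\tfrac12(1-\cos\theta_{ab})\,g.\tag{5}$$

Move the source to the upper half-plane, where $g=|dz|^2/(4y^2)$ with $y=\operatorname{Im}z$, so that $(a,b,c)=(\infty,0,1)$. Then $\phi_{abc}=it$, where
$$t^{\pm1}=\sqrt z\mp\sqrt{z-1},\qquad z=\tfrac14(t+t^{-1})^2.\tag{6}$$
Put $u=|z|$ and $v=|z-1|$. We have $|t'/t|^2=1/(4uv)$ and $|t|^2+|t|^{-2}=2(u+v)$. Heron's formula gives $4y^2=((u+v)^2-1)(1-(u-v)^2)$. Hence
$$\frac{\phi_{abc}^*g}{g}=\frac{y^2}{2uv(u+v-1)}=\frac{(1+u+v)(1-(u-v)^2)}{8uv}.$$

The angles of the triangle with vertices $0,z,1$ are $\theta_{ab},\theta_{bc},\theta_{ca}$, respectively. By the law of cosines,
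$$1-\cos\theta_{bc}=\frac{1-(u-v)^2}{2uv},\qquad\cos\theta_{ab}+\cos\theta_{ca}=\frac{(u+v)(1-(u-v)^2)}{2uv}.$$
This proves the first formula in (5). For the second, take $(a,b)=(0,\infty)$ and use the half-plane model on the target too. Then $\alpha_{ab}=\sqrt z$ up to an automorphism, and the ratio of the metrics is $\cos^2(\frac12\arg z)$, with $\arg z=\pi-\theta_{ab}$.

Now sum (5) over the four components of a pinwheel. The terms for arcs between adjacent points cancel cyclically. The terms for arcs between opposite points cancel in complementary pairs. The sum is therefore $g$. For the tripod, (5) gives the sum $2g$.

**These maps are not generated by root embeddings.** Suppose that an isometry $f$ with constant 1 arises by substitutions, the first being $h=(h_1,\dots,h_e)$ with $e\ge2$. By Lemma 3(a), the rational inverse of each $f_j$ has the form
$$R_{f_j}=R_{h_i}\circ Q_j\tag{7}$$
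for some $i$ and some rational function $Q_j$. Every $i$ occurs.

If $h$ is a root embedding, its two branch points are therefore critical values of every $R_{f_j}$. By (6), the inverse of $\phi_{abc}$ has exactly the critical values $a,b,c$. The four components of a pinwheel thus have no common critical value, so a pinwheel is not generated by root embeddings.

An isometry with constant 2 that arises by substitutions splits into two isometries with constant 1. Averaging (1) over $W^-$ shows that each of these has $\sum1/s_j=1$. The degrees $s_j$ for the tripod are $4,4,2,2,2$, so one part would consist of two of $\alpha_{ab},\alpha_{cb},\alpha_{ca}$. By (5), no such pair is an isometry with constant 1.

**No bound $p_0$ suffices.** We use covering systems that are not "natural" in the sense of Porubský [Po]. Take primes $q_1<q_2<q_3$ with $q_1q_2>p_0$. The three residue classes
$$\{l:\ l\equiv0\bmod q_i,\ \ l\equiv1\bmod q_{i-1}\},\qquad i\in\mathbb Z/3,$$
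are disjoint. Complete them to a partition of $\mathbb Z$ by classes modulo $q_1q_2q_3$. Let $f$ be the corresponding isometry from the example in §4.

Let $h$ be a first substitution for $f$, and put $\delta_i=\deg R_{h_i}$. Then $\sum1/\delta_i=1$, so $\delta_i\ge2$. By (7), every $\delta_i$ divides $q_1q_2q_3$, and each product of two of the primes is divisible by some $\delta_i$.

Cosets of subgroups with coprime indices always meet, so by (1) no two $\delta_i$ are coprime. Hence no $\delta_i$ is prime, since it would be coprime to the one dividing the product of the other two primes.

It follows that $q_1q_2$, $q_1q_3$ and $q_2q_3$ all occur among the $\delta_i$, so $h$ is not a root embedding. Also every $\delta_i\ge q_1q_2$, so $h$ has at least $q_1q_2>p_0$ components. ∎

## 6. Proof of Theorem D

We use induction on $p$, and may assume that $f$ is not the diagonal. Let $(U_j)$ be its reduced type. Put $C_j=U_j^-$ and $s_j=[W:U_j]$.

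Each $C_j$ is a coset of $U_j^+$, contains an involution, and has density $1/s_j$ in $W^-$. Here densities are computed in a suitable finite quotient of $W$. By (1), each odd element lies in exactly $k$ of the $C_j$. So $k$ is an integer and $\sum1/s_j=k$.

Let $A$ be the image of $W^-$ in the abelianization $\mathbb F_2^r$ of $W$. It is an affine space. We identify its subsets with their preimages in $W^-$. Every affine subspace of $A$ is then $U^-$ for some subgroup $U$.

### 6.1. The case $k=1$

Suppose that $U^-=\bigcup_{j\in S}C_j$ for a proper subgroup $U$, with $|S|\ge2$. For $j\in S$ we have $U\supset U_j$, so the sphere $X_{U_j^+}$ covers $X_{U^+}$. Hence $U$ is a disk subgroup.

By Theorem B, $(\phi_U,(f_j)_{j\notin S})$ is an isometry. Therefore $(f_j\circ\phi_U^{-1})_{j\in S}$ is a germ of an isometry, and it extends to $\Delta$. Both isometries have fewer than $p$ components, and $f$ arises by substituting the second into the first. So induction applies.

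We may thus assume that no such $U$ exists, and we then call $f$ *indecomposable*.

For a fixed index $l$, put $\Omega=U_l\backslash W$. Let $\pi:W\to\{\pm1\}\times\operatorname{Sym}\Omega$ record the parity and the action, and let $G=G^+\cup G^-$ be its image. The group $G^+$ is faithful and transitive on $\Omega$. We need three facts.

**(a)** *For $j\ne l$, the group $U_j^+$ is intransitive on $\Omega$.*

Otherwise some element of $C_j$ would fix the base point, and so would lie in $C_l$.

**(b)** *No odd element has a cycle of odd length $e>1$ on $\Omega$.*

After conjugating such an element $w$, the cycle contains the base point. Then $w\in C_j$ for some $j\ne l$, and $w^e\in C_j\cap C_l$, which is impossible.

**(c)** *If $G^+$ is cyclic of order a power of a prime $q$, then $f$ is congruent to the $q$-th root embedding.*

Let $M$ be the unique maximal subgroup of $G^+$; it is normal in $G$. By (a), it contains every $\pi(U_j^+)$. The preimage of each of the $q$ cosets of $M$ in $G^-$ is therefore a union of sets $C_j$. It is also the odd part of a subgroup $U_j\pi^{-1}(M)$.

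By indecomposability, each such preimage is a single $C_j$. So $p=q$, and $X$ is a cyclic cover of degree $q$ and genus zero. This forces $r=2$, and the example in §4 applies.

**Case 1: some $s_l=q\in\{2,3,5\}$.** For $q=2$, apply (c). For $q=3$ or $5$, the group $G^+$ contains a $q$-cycle, so by (b) no odd element acts trivially.

Thus $G$ is a transitive subgroup of $S_q$ that is generated by involutions and has a subgroup $G^+$ of index two. Such a group is dihedral of order $2q$ or is $S_5$. The element $(123)(45)$ excludes $S_5$, by (b). So (c) applies.

**Case 2: no $s_j$ lies in $\{2,3,5\}$.** Since $\sum1/s_j=1$ and $p\le5$, either the $s_j$ are $(4,4,6,6,6)$ or at least three of them equal 4.

*Claim. If $s_l=4$, then $C_l$ is an affine subspace of $A$ of codimension two.*

Suppose first that an odd element acts on $\Omega$ as a 4-cycle $\rho$. Exactly four permutations exchange the two orbits of $\rho^2$. They form a set
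$$E=\{\rho,\ \rho^{-1},\ \kappa,\ \kappa\rho^2\},$$
where $\kappa$ is a double transposition. Let $J$ be the set of $j$ for which some element of $C_j$ acts as $\rho$. Note that $l\notin J$.

For $j\in J$, fact (a) shows that $U_j^+$ has the same orbits as $\rho^2$. So the image of $C_j$ in $\operatorname{Sym}\Omega$ lies in $E$. This image contains $\rho$ and an element of square 1, and it is stable under multiplication by $\rho^2$. Hence it equals $E$.

Being a coset, $C_j$ is equidistributed among the four equally dense sets $\{w\in W^-:w\text{ acts as }\eta\}$, $\eta\in E$. The disjoint sets $C_j$, $j\in J$, cover the one with $\eta=\rho$, so they cover all four. Their union is thus the odd part of the proper subgroup $U_j\ker\pi$. By indecomposability it is a single $C_j$.

The permutation group induced by $W$ contains $\langle E\rangle$, which has order 8. If it were $S_4$, then $G^+\supset A_4$. Since $\kappa\in A_4$, some odd element would then act as a 3-cycle, contrary to (b). So the induced group has order 8, and $|G^-|\le8$. Then $C_j$ has density at least $1/2$, which is excluded in Case 2.

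So no odd element acts as a 4-cycle. Together with (b), this shows that all elements of $G^-$ are involutions. Conjugation by any of them inverts $G^+$, so $G^+$ is abelian. Being faithful and transitive, it has order 4. It is not cyclic, since (c) would then give $s_l=2$. Hence $G\cong\mathbb F_2^3$, which proves the claim.

Suppose that the $s_j$ are $(4,4,6,6,6)$. The image of $C_3$ in $A$ is an affine subspace whose index divides 6. It misses $C_1\cup C_2$, which has density $1/2$. So $C_1\cup C_2$ is a hyperplane, contradicting indecomposability.

We may therefore assume $s_1=s_2=s_3=4$. No two of $C_1,C_2,C_3$ lie in a common hyperplane, because they would fill it. In particular, no nonconstant affine function $A\to\mathbb F_2$ is constant on each of the three.

Since these subspaces are disjoint, there are affine functions $x_i$, $i\in\mathbb Z/3$, with $x_i=0$ on $C_i$ and $x_i=1$ on $C_{i+1}$. Their linear parts are independent, because any relation would make some $x_i$ constant on all three subspaces. Hence
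$$C_i=\{x_i=0,\ x_{i-1}=1\},\qquad A\setminus(C_1\cup C_2\cup C_3)=\{x_1=x_2=x_3\}.$$
By indecomposability, $p=4$ and $C_4=\{x_1=x_2=x_3\}$.

With $H=\bigcap U_j^+$ we now have $W/H\cong\mathbb F_2^4$. In this quotient the $C_j$ are lines with four distinct directions $v_j$. Put $\gamma_i=\sigma_{i-1}+\sigma_i\in W/H$.

Each $X_{U_j^+}$ is a Galois cover of genus zero with group $\mathbb F_2^2$, so it has exactly three branch points. It is unbranched at $b_i$ exactly when $\gamma_i=v_j$, because the type is reduced. Thus each $v_j$ occurs $r-3$ times among the $\gamma_i$, and $4(r-3)\le r$. As the $\sigma_i$ generate $\mathbb F_2^4$, we get $r=4$. The $\sigma_i$ form a basis, and the $v_j$ are the $\gamma_i$ in some order.

Each line $C_j$ contains some $\sigma_i$, hence exactly one. The line through $\sigma_i$ therefore has direction $\gamma_{i+2}$ or $\gamma_{i+3}$. Since the four directions are distinct, the same alternative holds for every $i$.

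The corresponding component comes from the cover (6), branched at the three points other than $b_{i+2}$ or $b_{i+3}$ respectively, and it maps $I_i$ into the circle. It is therefore $\phi_{b_{i-1}b_ib_{i+1}}$ in the first case and $\phi_{b_{i+2}b_ib_{i+1}}$ in the second, up to $\operatorname{Aut}\Delta$. So $f$ is congruent to $P^+$ or $P^-$.

### 6.2. The case $k\ge2$

If some of the $C_j$ partition $W^-$, then $f$ splits into two isometries with at most four components each, and induction applies. Assume that this does not happen. Then all $s_j\ge2$, so $k=2$, and the $s_j$ are one of
$$(2,2,2,2),\qquad(2,2,3,3,3),\qquad(2,2,2,3,6),\qquad(2,2,2,4,4).$$

Let $s_l=2$, so that $C_l$ is a hyperplane in $A$. Let $\chi:W\to\{\pm1\}$ be the character with kernel $U_l$. The function $\sum_j\chi\mathbf 1_{C_j}=2\chi$ has mean zero on $W^-$. Its $j$-th term has mean $1/s_j$ if $C_j\subset C_l$, mean $-1/s_j$ if $C_j\cap C_l=\emptyset$, and mean zero otherwise.

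So the densities of the $C_j$ disjoint from $C_l$ add up to at least $1/2$. Each of them has $s_j$ even, and $s_j\ne2$ by our assumption. This leaves only $(2,2,2,4,4)$. It also shows that $C_1,C_2,C_3$ are distinct and that each misses both $C_4$ and $C_5$.

Comparing densities, $C_4=C_5=A\setminus(C_1\cup C_2)$ is an affine subspace of codimension two. The sets $C_1,C_2,C_3$ are the three hyperplanes that miss it. Hence $X=X_{U_4^+}$ is the cover (6), $r=3$, and $f_4=f_5=\phi_{abc}$ up to automorphisms.

The other components are determined by $C_4$, so there is at most one congruence class. The tripod does not split, by §5, so it represents this class. ∎
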